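# A stable homotopy refinement of the Morse complex on Hilbert manifolds, without non-degeneracy or transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbondandolo and Majer associate an integral chain complex to certain strongly indefinite gradient-like flows on Hilbert manifolds, assuming that the rest points are hyperbolic and that the Morse–Smale condition holds up to order two. We remove both assumptions and strengthen the conclusion. Every interval between regular levels determines a finite spectrum, and under their assumptions its cellular chain complex is their complex. The spectrum is a case of a Conley index defined for compact isolated invariant sets that satisfy a cone condition modulo compact operators. This condition is open and involves no integrability.

## 1. Introduction

### 1.1 Setting and previous results

Let $M$ be a paracompact $C^2$ manifold modelled on a separable real Hilbert space $H$. Let $F$ be a $C^1$ vector field on $M$ with flow $\phi_t$. A *Lyapunov function* is an $f\in C^1(M)$ with $Df[F]<0$ away from the rest points. Let $\mathcal V\subset TM$ be a $C^1$ subbundle and $\mathcal P$ a $C^1$ projector onto it. The following conditions come from [AM].

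* **(PS)** Every sequence with $f(p_n)$ bounded and $Df(p_n)[F(p_n)]\to0$ has a convergent subsequence.
* **(C1)** Every rest point $x$ is hyperbolic, and its unstable space is a compact perturbation of $\mathcal V(x)$: the two orthogonal projectors have compact difference. The relative dimension is the index $m(x,\mathcal V)$.
* **(C2)** $(L_F\mathcal P)\mathcal P$ is compact at every point.
* **(V)** There is a family $\mathcal F$ of subsets of $M$, closed under subsets, finite unions and the maps $\phi_t$, $t\ge0$, with the following property. Every point lies in a $C^1$ chart $(U,\varphi)$ with bounded image such that, for some orthogonal projector $Q$, the spaces $D\varphi\,\mathcal V$ are compact perturbations of $\ker Q$, and $A\subset U$ belongs to $\mathcal F$ exactly when $Q\varphi(A)$ is relatively compact.
* **(C4)** $f$ is bounded below on the rest points of each index.

For complete fields, condition (C3) of [AM] implies (C2) and (V) [AM, §7].

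**Theorem** (Abbondandolo–Majer [AM, Theorems 6.5 and 10.1]). *Let $F$ be complete, with a non-degenerate Lyapunov function, and assume (PS) and (C1)–(C4). Assume that $W^u(x)$ and $W^s(y)$ are transverse whenever $m(x,\mathcal V)-m(y,\mathcal V)\le2$. Then the signed count of connecting orbits defines a chain complex over $\mathbb Z$, freely generated by the rest points.*

The closest other results are the following.

* Asselle and Starostka [AS] proved generic transversality for sufficiently regular fields, discussed functoriality, and constructed the mod 2 complex for the Hamiltonian action on cotangent bundles. They point to the possibility of obtaining homotopical, and not only homological, information from this approach.
* Asselle, Cingolani and Starostka [ACS] constructed mod 2 Morse homology for strongly indefinite functionals on Banach *spaces*. They use non-degeneracy and generic transversality.
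* Stable Conley indices are known for fields of the form "linear plus compact" on a Hilbert *space*, by Gęba–Izydorek–Pruszko [GIP]; see also [Kh]. For these fields, [IRSSV] identifies a cohomological Conley index with Morse homology. Spectra are also known in particular geometric problems [Ma, Kr, SS].
* Cohen, Jones and Segal [CJS] obtain homotopy types from framed moduli spaces with corners. This needs non-degenerate critical points and regular moduli spaces in all dimensions.

To my knowledge, neither a stable homotopy type nor a theory free of non-degeneracy and transversality was known in the generality of [AM].

### 1.2 New results

At a rest point $x$, put $L=\nabla F(x)$. Condition (C2) says there that $(I-\mathcal P)L\mathcal P$ is compact. We replace (C1) by a condition that allows degenerate and non-isolated rest points.

* **(E)** At every rest point, the essential spectrum of $\mathcal PL|_{\mathcal V(x)}$ lies in $\{\operatorname{Re}>0\}$, and that of $(I-\mathcal P)L|_{\ker\mathcal P}$ lies in $\{\operatorname{Re}<0\}$.

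The essential spectrum is the spectrum in the Calkin algebra. Given (C2), condition (E) depends only on the class of $\mathcal V(x)$ modulo compact perturbations. Hence (C1) implies (E).

Call $a\in\mathbb R$ *regular* if $f^{-1}(a)$ contains no rest point. Let $K[a,b]$ be the union of the complete orbits contained in $f^{-1}[a,b]$. For a hyperbolic rest point $x$ with stable space $H^s_x$, put
$$m(x)=-\operatorname{ind}\big(H^s_x\to T_xM/\mathcal V(x)\big).$$
This operator is Fredholm in our setting (Lemma 10). Under (C1), $m(x)=m(x,\mathcal V)$ [AM, Corollary 3.2].

**Theorem 1.** *Let $F$ be complete, with Lyapunov function $f$, and assume (PS), (E), (C2) and (V). Let $a<b$ be regular.*

**(a)** *The set $K[a,b]$ is compact.*

**(b)** *It has a Conley index $h[a,b]$, which is a finite spectrum, defined up to canonical isomorphism in the stable homotopy category. It is zero if $f^{-1}[a,b]$ contains no rest point. For regular $a<b<c$ there is an exact triangle $h[a,b]\to h[a,c]\to h[b,c]$.*

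**(c)** *Suppose $f^{-1}[a,b]$ contains finitely many rest points, possibly degenerate. Each has a finite spectrum $h(x)$, and the Poincaré polynomials over any field satisfy*
$$\sum_xP_t(h(x))=P_t(h[a,b])+(1+t)\Theta(t),\qquad \Theta\in\mathbb N[t,t^{-1}].$$
*If these rest points are hyperbolic, then $h[a,b]$ is built from one cell of dimension $m(x)$ for each $x$. In that case they freely generate a chain complex with homology $H_*(h[a,b];\mathbb Z)$. No transversality is assumed.*

**(d)** *Assume also (C1), and transversality whenever $m(x)-m(y)\le1$. Then the differential in (c) is the signed count of [AM], up to changing the signs of generators. If (C4) holds, the Morse homology of [AM] is*
$$H_k(F)\cong\varinjlim_{b\to+\infty}\ \varprojlim_{a\to-\infty}H_k(h[a,b];\mathbb Z).$$

We deduce this from a more general theorem. A bounded quadratic form $B$ is *essentially positive* if it is the sum of a coercive form and a compact form. Equivalently, $B(\xi)\ge c|\xi|^2-|C\xi|^2$ with $c>0$ and $C$ of finite rank. These forms make up an open convex cone.

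Write $\operatorname{Inv}(N,F)$ for the union of the complete orbits in $N$. A compact set $K$ is an *isolated invariant set* if $K=\operatorname{Inv}(N,F)$ for some neighbourhood $N$ of $K$.

**Definition.** Fix a continuous splitting $TM=\mathcal V\oplus\mathcal W$ near $K$. A *cone form* is a $C^1$ field $q$ of quadratic forms near $K$ such that, at each point of $K$,

* $q$ is coercive on $\mathcal V$ and $-q$ is coercive on $\mathcal W$;
* $L_Fq$ is essentially positive.

If a cone form exists, $K$ is *essentially hyperbolic*.

Cone forms make up a convex set. They are non-degenerate on $K$, and $\mathcal V$ is *maximal positive* for them: $q$ is coercive on $\mathcal V$, and $-q$ is coercive on its $q$-orthogonal complement.

**Theorem 2.** *Every essentially hyperbolic compact isolated invariant set $K$ has a finite spectrum $h(K)$, defined up to canonical isomorphism, with the following properties.*

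**(i)** *$h(\emptyset)=0$, and $h(\{x\})\cong S^{m(x)}$ for a hyperbolic rest point $x$.*

**(ii)** *An attractor–repeller pair $(A,A^*)$ in $K$ gives an exact triangle $h(A)\to h(K)\to h(A^*)$.*

**(iii)** *Let $F_\lambda$ be a family over a metric space, with $F_\lambda$ and $DF_\lambda$ jointly continuous and $F_{\lambda_0}=F$. Then $K$ has arbitrarily small neighbourhoods $N$ such that, for $\lambda$ near $\lambda_0$, the set $K_\lambda=\operatorname{Inv}(N,F_\lambda)$ is compact, interior to $N$ and essentially hyperbolic, and $h(K_\lambda)\cong h(K)$.*

**(iv)** *Replacing $(F,\mathcal V,\mathcal W)$ by $(-F,\mathcal W,\mathcal V)$ replaces $h(K)$ by its Spanier–Whitehead dual.*

**(v)** *Suppose that the rest points in $K$ are hyperbolic, and that some continuous function strictly decreases along the other orbits in $K$. Then $h(K)$ is built from one cell of dimension $m(x)$ for each rest point $x$, and the rest points freely generate a chain complex with homology $H_*(h(K);\mathbb Z)$. If the connections in $K$ are transverse whenever $m(x)-m(y)\le1$, the differential is the signed count of [AM], up to changing the signs of generators.*

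For example, on $H\times H$ let $f(\xi,\eta)=\frac12(|\eta|^2-|\xi|^2)+b(\xi,\eta)$, where $D^2b$ has essential norm less than $1$ at each point. Then $|\xi|^2-|\eta|^2$ is a cone form for $-\nabla f$. In contrast, (C2) for $\mathcal V=H\times0$ requires the mixed second derivative of $b$ to be compact. Section 7 shows that the spectrum carries strictly more information than the complex.

**Scope.** We use a true subbundle, as the integral theorem of [AM] does. Their mod 2 complex for essential subbundles that do not lift is not refined here. In that case the polarization obstruction of [CJS] appears.

**Method.** We embed a neighbourhood of $K$ in a Hilbert space so that a cone form becomes constant, extend the field hyperbolically in the normal directions, and take Galerkin approximations. Detecting hyperbolicity by quadratic forms goes back to Lewowicz [L]. Desuspending Galerkin indices follows [GIP, Ma], and their convergence uses the monotonicity idea of Browder and Skrypnik. The embedding combines Whitney's embedding, a Nash-type decomposition of forms, and the light-cone lift of Möbius geometry. Measures of non-compactness are used as in [AM].

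## 2. Compactness and existence of cone forms

In this section we assume the hypotheses of Theorem 1.

**Proposition 3.** *$K=K[a,b]$ is a compact isolated invariant set.*

*Proof.* Fix a Riemannian distance. For $A\subset M$, let $\gamma(A)$ be the infimum of the $r$ such that $A$ lies in the $r$-neighbourhood of a member of $\mathcal F$. Define $\beta(A)$ in the same way with finite sets. Finite sets belong to $\mathcal F$, so $\gamma\le\beta$, and neither number changes when finitely many points are removed from $A$.

*Claim.* Each rest point $x$ has an open neighbourhood $B_x$ of diameter at most $1$, and an integer $\tau\ge1$, such that for $A\subset B_x$:

1. $\gamma(\phi_{-\tau}A)\ge2\gamma(A)$, and $\gamma(A)=0$ implies $A\in\mathcal F$;
2. if $A\in\mathcal F$, then $\beta(\phi_\tau A)\ge2\beta(A)$, and $\beta(A)=0$ implies that $A$ is relatively compact.

Work in a chart from (V) centred at $x$, and let $\beta_H$ be the Hausdorff measure of non-compactness in $H$. Suppose $QA$ lies within $r$ of a finite set $S\subset\operatorname{ran}Q$. Then $A$ lies within $r$ of $A'=(I-Q)A+S$, which belongs to $\mathcal F$ when $A$ and $S$ are close to $0$. Consequently there is $\kappa$ such that, for $A$ close to $0$, the numbers $\gamma(A)$ and $\beta(A)$ agree within a factor $\kappa$ with $\beta_H(QA)$ and $\beta_H(A)$ respectively. This proves the two statements about vanishing.

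Put $\eta=1/(4\kappa^2)$. By (C2), $L$ is block triangular in the Calkin algebra. By (E) and the spectral radius formula, for a large integer $\tau$ both $Qe^{\tau L}$ and $e^{-\tau L}(I-Q)$ have essential norm less than $\eta$. On a small ball, $\phi_{\pm\tau}-e^{\pm\tau L}$ is $\eta$-Lipschitz. Since $Q\phi_\tau A'$ is relatively compact, we obtain
$$\beta_H(Q\phi_\tau A)\le2\eta\,\beta_H(QA).$$
If $QA$ is relatively compact, we also have
$$\beta_H(\phi_{-\tau}A)\le\beta_H\big(e^{-\tau L}(I-Q)A\big)+\eta\,\beta_H(A)\le2\eta\,\beta_H(A).$$
On a smaller ball, apply the first inequality to $\phi_{-\tau}A$ and the second to $\phi_\tau A$. This proves the Claim.

By (PS), the rest points in $f^{-1}[a,b]$ form a compact set. Cover it by finitely many $B_x$, with union $B$. There is $\varepsilon>0$ such that
$$p\in K,\quad f(p)-f(\phi_1p)<\varepsilon\quad\Longrightarrow\quad p\in B.$$
Otherwise there are $p_n\in K\setminus B$ and $s_n\in[0,1]$ such that $\phi_{s_n}p_n$ is a Palais–Smale sequence. A subsequence converges to a rest point, and then so does the corresponding subsequence of $p_n$, a contradiction.

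Now let $(p_n)\subset K$. Pass to a subsequence such that $c_k=\lim_nf(\phi_kp_n)$ exists for all $k\in\mathbb Z$. The sequence $c_k$ is monotone and bounded, so $c_k-c_{k+1}<\varepsilon$ for $|k|\ge k_0$. After a diagonal extraction, for each $|k|\ge k_0$ all but finitely many points of $A_k=\{\phi_kp_n\}_n$ lie in a single $B_x$. Thus $\gamma(A_k)\le\beta(A_k)\le1$.

Iterating (1) backwards forces $\gamma(A_{-k_0})=0$. Hence $A_k\in\mathcal F$ for all $k\ge-k_0$. Iterating (2) forwards forces $\beta(A_{k_0})=0$. So $A_{k_0}$, and therefore $A_0$, is relatively compact. Since $K$ is closed, it is compact.

The limit sets of orbits in $K$ consist of rest points. Hence $K$ lies in the open set $f^{-1}(a,b)$, which isolates it. ∎

**Proposition 4.** *$K$ is essentially hyperbolic for every $C^1$ complement $\mathcal W$ of $\mathcal V$.*

We use the following consequence of the Cauchy–Schwarz inequality.

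**(∗)** Let $B$ be essentially positive on a closed subspace $T$. Let $B'$ be, modulo compact forms, the pull-back of a coercive form on the quotient by $T$. Then $B+\mu B'$ is essentially positive for all large $\mu$.

*Proof.* Take $\ker\mathcal P=\mathcal W$. We construct $C^1$ metrics $q^+$ on $\mathcal V$ and $q^-$ on $\mathcal W$, and regard them as forms on $TM$ through the projections.

At a rest point let $L^+$ and $L^-$ be the two operators in (E). Put
$$q^\pm(\xi)=\int_0^\tau|e^{\mp tL^\pm}\xi|^2\,dt,\qquad\text{so that}\qquad \pm2q^\pm(L^\pm\xi,\xi)=|\xi|^2-|e^{\mp\tau L^\pm}\xi|^2 .$$
By (E), the right side is essentially positive for large $\tau$. Extend these metrics locally and patch them by a partition of unity. Derivatives of the partition do not contribute to $L_F$ at rest points. So $L_Fq^+|_{\mathcal V}$ and $-L_Fq^-|_{\mathcal W}$ are essentially positive on an open neighbourhood of the rest points in $K$.

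On the remaining compact part of $K$, $Df[F]$ is bounded away from $0$. Moreover
$$\pm L_F(e^{\mp\mu f}q^\pm)=e^{\mp\mu f}\big(\pm L_Fq^\pm+\mu\,|Df[F]|\,q^\pm\big).$$
After replacing $q^\pm$ by $e^{\mp\mu f}q^\pm$ with $\mu$ large, the two positivity statements hold on all of $K$.

Differentiating $q^-(\mathcal P\xi,\zeta)=0$ gives
$$(L_Fq^-)(\xi,\zeta)=-q^-\big((L_F\mathcal P)\xi,\zeta\big)\qquad(\xi\in\mathcal V).$$
By (C2) this form is compact. Hence (∗) applies to $B=L_Fq^+$, $B'=-L_Fq^-$ and $T=\mathcal V$. By compactness of $K$, $q^+-\mu'q^-$ is a cone form for large $\mu'$. ∎

## 3. Finite-dimensional facts

We use the following facts about the Conley index $I(S)$ of a compact isolated invariant set of a $C^1$ field on an open subset of a Euclidean space $E$.

**(F1)** [C, CE, S1] The index has the homotopy type of a finite complex, and is defined up to canonical homotopy equivalence. Continuation along a path of fields with a common isolating neighbourhood gives an equivalence, which depends only on the homotopy class of the path. Taking the product with a hyperbolic linear flow suspends the index by the unstable space. An attractor–repeller pair gives a cofibre sequence, natural under these equivalences.

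**(F2)** [Fr] Suppose $S$ has a Morse decomposition into hyperbolic rest points. Then these points, graded by unstable dimension, freely generate a chain complex with homology $\tilde H_*(I(S);\mathbb Z)$. If every connection lowers the unstable dimension, this is the cellular complex of the filtration by unstable dimension. It is then natural under continuation and under passage to attractors and repellers.

**(F3)** [Mc, S2] In the latter case, if the connections between points of adjacent dimensions are transverse, the differential is their signed count.

**(F4)** [Co] The indices of $S$ for a field and for its negative are Spanier–Whitehead dual with respect to $S^E$.

## 4. Constant cone forms

Let $\mathbb H$ be a separable Hilbert space and $J$ a self-adjoint involution with eigenspaces $\mathbb H^\pm$. Let $X$ be a $C^1$ field on an open subset of $\mathbb H$, with a compact isolated invariant set $K$. Assume that $\langle JDX(p)\xi,\xi\rangle$ is essentially positive for each $p\in K$. We allow $X=X_{\lambda_0}$ to belong to a family as in Theorem 2(iii).

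Let $N_r$ be the closed $r$-neighbourhood of $K$. By compactness there are $\delta>0$, $0<c\le\frac12$ and a finite-rank operator $C$ with the following properties. The set $N=N_\delta$ isolates $K$. For $\lambda$ near $\lambda_0$, the maps $X_\lambda$ and $DX_\lambda$ are uniformly bounded on $N_{3\delta}$, and there
$$\langle JDX_\lambda\,\xi,\xi\rangle\ge2c|\xi|^2-\tfrac12|C\xi|^2 .$$

Let $E$ be a $J$-invariant subspace which is either finite-dimensional or all of $\mathbb H$. Let $P$ be its orthogonal projector and $E^\pm=E\cap\mathbb H^\pm$. Put
$$X^E_\lambda(p)=PX_\lambda(Pp)+J(p-Pp).$$
Every bounded complete orbit of this field lies in $E$.

Fix a dense sequence in $\mathbb H$. Call $E$ *$k$-large* if the first $k$ terms lie within $1/k$ of $E$. For $E$ large enough, $PN_{2\delta}\subset N_{3\delta}$ and $\|C(I-P)\|^2\le c$. Then $A=DX^E_\lambda(p)$ satisfies, for all $p\in N_{2\delta}$,
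$$\langle JA\xi,\xi\rangle\ge c|\xi|^2-|C\xi|^2. \tag{G}$$

We say that a sequence $Y_n$ *approximates* $X_\lambda$ if $Y_n$ is a convex combination of fields $X^E_{\lambda'}$, with $E$ being $k_n$-large, $\operatorname{dist}(\lambda',\lambda)\le1/k_n$, and $k_n\to\infty$. On $N_{2\delta}$, such fields and their derivatives are uniformly bounded, (G) holds, and $Y_n\to X_\lambda$ pointwise.

**Lemma 5.** *Let $v_n:\mathbb R\to\mathbb H$ be uniformly bounded and uniformly Lipschitz. Suppose that for almost every $t$,*
$$\liminf_n\big(\langle J\dot v_n(t),v_n(t)\rangle-c|v_n(t)|^2\big)\ge0.$$
*Then $v_n\to0$ locally uniformly.*

*Proof.* Every subsequence has a further subsequence along which $\langle Jv_n,v_n\rangle\to\sigma$ and $|v_n|^2\to\omega$ locally uniformly. The limits are bounded and Lipschitz, and $|\sigma|\le\omega$. Fatou's lemma gives $\sigma'\ge2c\,\omega\ge2c|\sigma|$ almost everywhere. A positive value of $\sigma$ would grow exponentially forwards in time, and a negative value backwards. So $\sigma=0$, and then $\omega=0$. ∎

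**Lemma 6.** *Let $Y_n$ approximate $X_\lambda$, and let $u_n$ be complete orbits of $Y_n$ in $N$. Then a subsequence converges locally uniformly to a complete orbit of $X_\lambda$ in $N$.*

*Proof.* The set $N$ is weakly compact, being the sum of $K$ and a closed ball. The curves $u_n$ are uniformly Lipschitz. So along a subsequence $u_n(t)\rightharpoonup u(t)\in N$ for every $t$, and $u$ is Lipschitz.

For fixed $t$ and large $n$, the segment from $u(t)$ to $u_n(t)$ lies in $N_{2\delta}$. Indeed, choose $z_n\in K$ within $\delta$ of $u_n(t)$. Along any subsequence with $z_n\to z$, both endpoints eventually lie within $2\delta$ of $z$.

Put $v_n=u_n-u$. At a point of differentiability of $u$, (G) gives for large $n$
$$\langle J\dot v_n,v_n\rangle\ge c|v_n|^2-|Cv_n|^2+\langle J(Y_n(u)-\dot u),v_n\rangle .$$
The last two terms tend to $0$, because $v_n(t)\rightharpoonup0$ and $Y_n(u(t))$ converges in norm. By Lemma 5, $u_n\to u$ locally uniformly, and we can pass to the limit in the equation. ∎

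Taking $Y_n=X_\lambda$ shows that $K_\lambda=\operatorname{Inv}(N,X_\lambda)$ is compact. If $Y_n$ approximates $X$, the lemma shows that $\operatorname{Inv}(N,Y_n)$ eventually lies in any given neighbourhood of $K$.

A *Morse decomposition* of $K$ consists of disjoint compact invariant subsets $S_1,\dots,S_r$ such that every other orbit in $K$ runs from some $S_j$ to some $S_i$ with $j>i$. Choose disjoint closed neighbourhoods $N^i\subset N$ of the $S_i$. Then $\operatorname{Inv}(N^i,X)=S_i$.

**Lemma 7.** *Let $Y_n$ approximate $X$. Let $u_n$ be complete orbits of $Y_n$ in $N$, none contained in a single $N^i$. After passing to a subsequence, there is a chain of $k\ge1$ connecting orbits of $X$,*
$$S_{i_0}\to\dots\to S_{i_k},$$
*such that each $u_n(t)$ lies in $N^{i_0}$ for $t\ll0$ and in $N^{i_k}$ for $t\gg0$. If $k=1$ and both sets are points, suitable time translates of $u_n$ converge uniformly on $\mathbb R$ to the connecting orbit.*

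*Proof.* Translate time so that $u_n(0)\notin\bigcup N^i$. By Lemma 6 we may assume that $u_n$ converges to an orbit $u$ from some $S_j$ to some $S_i$, with $j>i$. Choose $T$ with $u([T,\infty))\subset\operatorname{int}N^i$.

If $u_n([T,\infty))\subset N^i$ for infinitely many $n$, pass to these $n$ and stop. Otherwise the first exit times $t_n$ after $T$ tend to infinity. A limit of $u_n(t_n+\cdot)$ has its negative half in $N^i$ and meets $\partial N^i$. It therefore runs from $S_i$ to a lower set. Repeat the argument with this orbit. The process stops after at most $r$ steps. Do the same in negative time.

When the process stops at $S_i$, every limit of $u_n(t_n+\cdot)$ with $t_n\to\infty$ is a complete orbit in $N^i$. Hence $\operatorname{dist}(u_n(t_n),S_i)\to0$. This gives the last statement. ∎

**Definition of the index.** For large finite-dimensional $E$, the set $K_E=\operatorname{Inv}(N,X^E)$ is a compact isolated invariant set of $PX|_E$. It does not depend on $\delta$ once $E$ is large. Put
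$$h_E=\Sigma^{-E^+}\Sigma^\infty I(K_E).$$

Let $E_0,E_1$ be large, and let $E'\supset E_0+E_1$ be finite-dimensional and $J$-invariant. The convex combinations of $X^{E_0}$ and $X^{E_1}$ are tangent to $E'$. By Lemma 6, $N\cap E'$ is an isolating neighbourhood for all of them. On $E'$, the field $X^{E_j}$ is the product of its restriction to $E_j$ and the linear field $J$ on $E'\ominus E_j$. So (F1) gives an isomorphism $h_{E_0}\cong h_{E_1}$.

Enlarging $E'$ suspends the whole family, so this isomorphism does not depend on $E'$. Using convex combinations of three fields shows that these isomorphisms compose correctly. We have therefore defined a finite spectrum $h(K,X)$, up to canonical isomorphism.

All of this is uniform for $\lambda$ near $\lambda_0$. Continuation in $\lambda$ inside a fixed large $E$ gives $h(K_\lambda,X_\lambda)\cong h(K,X)$. It commutes with changes of $E$, by (F1) applied to the two-parameter family. In particular, over a simplex of parameters these spectra form a local system.

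By Lemma 7, for large $E$ the sets $\operatorname{Inv}(N^i,X^E)$ form a Morse decomposition of $K_E$, with connections only where $X$ has a chain. The same holds along all the homotopies just used. So (F1) gives an exact triangle for each attractor–repeller pair, compatible with all these identifications.

## 5. Reduction to a constant cone form

Let $K\subset M$ be as in Theorem 2. We write $\iota^*J$ for the pull-back of the form $\langle J\cdot,\cdot\rangle$ by a map $\iota$.

**Lemma 8.** *There are a space $(\mathbb H,J)$ and a $C^2$ embedding $\iota:U\to\mathbb H$ of a neighbourhood of $K$ such that $\iota^*J$ is a cone form.*

*Proof.* Let $q$ be a cone form. Choose finitely many charts $\varphi_j$, and $C^2$ functions $\rho_j$ supported in their domains, with $\sum\rho_j^2=1$ on a neighbourhood $U$ of $K$.

In the $j$-th chart, $q$ is a $C^1$ map into the Banach space of quadratic forms on $H$. Let $P$ be finite-rank orthogonal projectors tending strongly to $I$. On the compact set $K_j=K\cap\operatorname{supp}\rho_j$ we have, uniformly,
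$$q(Pp)\to q(p),\qquad Dq(Pp)[PF(p)]\to Dq(p)[F(p)].$$
By the Weierstrass theorem, $q|_{\operatorname{ran}P}$ is a $C^1$ limit on $PK_j$ of polynomials whose coefficients are constant forms. So there is a form $q_j=\sum_\alpha a_\alpha B_\alpha$ such that $q_j-q$ and $L_F(q_j-q)$ are as small as we wish on $K_j$. Here the sum is finite, the $a_\alpha$ are smooth functions, and the $B_\alpha$ are constant forms.

Put $q'=\sum\rho_j^2q_j$. Since $q'-q=\sum\rho_j^2(q_j-q)$ and the $\rho_j$ are fixed, $q'$ is a cone form if the approximations are close enough.

Every constant form can be written as $|R\xi|^2-|R'\xi|^2$ with bounded operators $R,R'$. Also $a=(\frac{a+1}2)^2-(\frac{a-1}2)^2$. Hence $q'$ is a finite sum
$$q'=\sum_k\varepsilon_k\,\chi_k^2\,|D\psi_k|^2,\qquad\varepsilon_k=\pm1,$$
where $\chi_k$ is a $C^2$ function and $\psi_k$ is a $C^2$ map into $H$ defined near $\operatorname{supp}\chi_k$.

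Give $H\oplus\mathbb R^2$ the form $[(\xi,s,t)]=|\xi|^2+s^2-t^2$, and put
$$\Psi_k=\Big(\psi_k,\ \frac{1-|\psi_k|^2}2,\ \frac{1+|\psi_k|^2}2\Big).$$
Then $[\Psi_k]=0$, hence $[\Psi_k,D\Psi_k]=0$, and $[D\Psi_k]=|D\psi_k|^2$. Therefore
$$[D(\chi_k\Psi_k)]=\chi_k^2|D\psi_k|^2 .$$

The map $e=(\rho_j\varphi_j,\rho_j)_j$ is a $C^2$ embedding of $U$, with local left inverses $(\xi_j,t_j)_j\mapsto\varphi_j^{-1}(\xi_j/t_j)$. Put $\iota=\big((\chi_k\Psi_k)_k,\,e,\,e\big)$. Give the factors of the target the forms $\varepsilon_k[\,\cdot\,]$, $|\cdot|^2$ and $-|\cdot|^2$. Then $\iota$ is an embedding and $\iota^*J=q'$. ∎

Identify $U$ with its image, and shrink it so that $\iota^*J$ is non-degenerate. Then $\mathbb H=T_p\oplus\mathcal N_p$, where $T_p=T_pU$ and $\mathcal N_p=J\,T_p^\perp$. Let $\Pi_p$ be the projector onto $\mathcal N_p$ along $T_p$, and put
$$\nu_p(\xi)=\langle J\Pi_p\xi,\Pi_p\xi\rangle .$$
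This is a $C^1$ field of non-degenerate forms on the normal bundle $\mathbb H/T_p$. If a field $X$ extends $F$, its linearized flow acts on this bundle, so $L_X\nu$ is defined.

A *model* is an embedding as in Lemma 8, together with a $C^1$ extension $X$ of $F$ to a neighbourhood of $K$ in $\mathbb H$, such that at each $p\in K$:

* **(M1)** $\langle JDX(p)\xi,\xi\rangle$ is essentially positive on $\mathbb H$;
* **(M2)** $L_X\nu$ is coercive on $\mathbb H/T_p$.

**Lemma 9.** *For a given embedding, the extensions satisfying (M1) and (M2) form a non-empty convex set. For each of them, every complete orbit close enough to $K$ lies in $U$. In particular, $K$ is isolated for $X$.*

*Proof.* Convexity is clear.

*Existence.* Near $p\in K$ choose a $C^2$ chart $(z,w)$ of $\mathbb H$ in which $U=\{w=0\}$, and a $C^1$ extension $\tilde F$ of $F$. Put
$$X=\tilde F+\mu\,J(Dw)^*w .$$
This is a $C^1$ field. Along $U$ we have $DX=D\tilde F+\mu J(Dw)^*Dw$, and the last operator takes values in $\mathcal N$. Hence
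$$\langle JDX\xi,\xi\rangle=\langle JD\tilde F\xi,\xi\rangle+\mu|Dw\,\xi|^2,\qquad L_X\nu(\xi)=L_{\tilde F}\nu(\xi)+2\mu|Dw\,\xi|^2 .$$
On $T_p$ the form $\langle JD\tilde F\xi,\xi\rangle$ equals $\frac12L_F(\iota^*J)$, which is essentially positive. By (∗), both conditions hold at $p$ for large $\mu$, and hence near $p$.

Patch finitely many such fields $X_j$ by a partition of unity $\rho_j$. They agree on $U$, so $D(\sum\rho_jX_j)=\sum\rho_jDX_j$ along $U$. Both conditions are therefore preserved.

*Isolation.* Let $X$ satisfy (M2), and let $d$ be the distance to $U$. Cover $K$ by finitely many charts as above. In the $j$-th chart, write $\nu$ as a form $\nu^j_z$ in the variable $w$, and put $g_j(z,w)=\nu^j_z(w)$.

The $w$-component of $X$ has the form $B(z,w)w$ with $B$ continuous. So $Dg_j[X]$ is a quadratic form in $w$ whose coefficients are continuous in $(z,w)$ and equal those of $L_X\nu$ at $w=0$. Thus $Dg_j[X]\ge c_1d^2$ near $K$. Since the $\nu^j$ represent the same form on the normal bundle, $g_j-g_k=o(d^2)$ as we approach $K$ in an overlap.

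Put $g=\sum\rho_jg_j$ for a subordinate partition of unity. Using $\sum D\rho_j=0$, we obtain on a neighbourhood of $K$
$$Dg[X]\ge c_2d^2\ge c_3|g|,\qquad c_2,c_3>0 .$$
Along a complete orbit in this neighbourhood, $g$ is bounded. As in Lemma 5, it follows that $g=0$ and then $d=0$. Since $U$ is locally closed, the orbit lies in $U$. ∎

The proof uses only continuity, compactness and partitions of unity. It therefore applies, with locally uniform neighbourhoods, to families in which the fields and the charts $(z,w)$, together with the derivatives used above, depend continuously on a parameter.

**Definition.** Put $h(K)=h(K,X)$ for any model.

**Independence of the model.** For a fixed embedding, two extensions are joined by a segment of extensions. By Section 4 this identifies their spectra, and by convexity the identifications compose correctly.

Replacing $(\mathbb H,J,\iota,X)$ by $(\mathbb H\oplus\mathbb H',\,J\oplus J',\,(\iota,0),\,X\oplus J')$ gives another model. Its spectrum is the same, by the product formula in (F1).

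Now let $\iota_0,\dots,\iota_k$ be embeddings as in Lemma 8, into spaces $\mathbb H_0,\dots,\mathbb H_k$. For $s$ in the standard $k$-simplex put
$$\iota_s=(\sqrt{s_0}\,\iota_0,\dots,\sqrt{s_k}\,\iota_k).$$
Then $\iota_s^*J=\sum s_j\,\iota_j^*J_j$ is a cone form. Where $s_j>0$, the image of $\iota_s$ is a graph over $\sqrt{s_j}\,\iota_j(U)$. So $\iota_s$ is an embedding, with charts $(z,w)$ that depend continuously on $s$.

Lemma 9 gives a family of extensions, unique up to convex combination, for which the sets $\iota_s(K)$ are isolated locally uniformly in $s$. Section 4 then gives a local system over the simplex. Its value at the $j$-th vertex is the spectrum of the $j$-th model. The case $k=1$ gives an isomorphism between the spectra of any two models, and the case $k=2$ shows that these isomorphisms compose correctly.

**Proof of Theorem 2(ii)–(iv).** A model for $K$ is also a model for $A$ and $A^*$. So (ii) follows from Section 4, compatibly with the identifications above.

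For (iii), fix a model for $F$. Extend $F_\lambda-F$ to a neighbourhood of $K$ in $\mathbb H$, using the local retractions $(z,w)\mapsto(z,0)$ and a partition of unity. Add this extension to $X$ to obtain $X_\lambda$. The cone condition, (M1) and (M2) persist at points of $U$ near $K$, for $\lambda$ near $\lambda_0$. By Lemma 9 with parameters, the complete orbits of $X_\lambda$ in a small fixed neighbourhood of $K$ lie in $U$. Section 4 now gives (iii).

For (iv), $(\mathbb H,-J,\iota,-X)$ is a model for the reversed data. Writing $\mathbb D$ for the dual, (F4) shows that its spectrum is
$$\Sigma^{-E^-}\Sigma^E\,\mathbb D\,\Sigma^\infty I(K_E)=\mathbb D\big(\Sigma^{-E^+}\Sigma^\infty I(K_E)\big).\qquad∎$$

## 6. Rest points, connecting orbits and signs

We now prove Theorem 2(v). Part (i) is the special case $K=\emptyset$ or $K=\{x\}$.

### 6.1 Linear theory and the sign rule

For a hyperbolic operator $L$, let $V^\pm(L)$ be its unstable and stable spaces. Let $A$ be a continuous path of operators on a Hilbert space $T$, defined on $[-\infty,\infty]$, with hyperbolic ends. Let $W^s$ and $W^u$ be the spaces of initial values of solutions of $\dot v=Av$ that decay at $+\infty$ and at $-\infty$. Write $W(t)$ for the evolution of a subspace $W$. We use the following facts [AM, Theorems B.2 and B.4].

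* $W^s$ and $W^u$ are closed and depend continuously on $A$.
* $W^s(t)\to V^-(A(+\infty))$ as $t\to+\infty$. If $W'$ is a closed complement of $W^u$, then $W'(t)\to V^-(A(-\infty))$ as $t\to-\infty$. Both limits are locally uniform in the data.
* The operator $\frac d{dt}-A:C^1_0\to C^0_0$ is onto exactly when $W^s+W^u=T$. Its kernel is identified with $Z=W^s\cap W^u$. The subscript $0$ means vanishing at infinity.

Let $q$ be a non-degenerate form on $T$ and $\mathcal V$ a maximal positive subspace. For a closed subspace $W$, let $\pi_W:W\to T/\mathcal V$ be the projection. Call $W$ *admissible* if $-q|_W$ is essentially positive and $\pi_W$ is Fredholm.

Since $-q(\xi)\le\text{const}\cdot|\pi_W\xi|^2$, the first condition already makes $\pi_W$ semi-Fredholm. So admissibility and $\operatorname{ind}\pi_W$ are preserved by any continuous deformation of $(q,\mathcal V,W)$ that preserves the first condition.

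**Lemma 10.** *Let $q_t$ be a $C^1$ path of non-degenerate forms, with non-degenerate limits and with $\dot q_t\to0$ at $\pm\infty$. Suppose that $\dot q_t+2q_t(A(t)\cdot,\cdot)$ is essentially positive for every $t\in[-\infty,\infty]$. Then $V^-(A(\pm\infty))$ and all the spaces $W^s(t)$ are admissible. If this form is always coercive, the corresponding maps $\pi$ are isomorphisms, and $W^s\oplus W^u=T$.*

*Proof.* Consider an end $L=A(\pm\infty)$, and choose an equivalent inner product with $q=\langle J\cdot,\cdot\rangle$ and $\mathcal V=\ker(J-I)$. For $\xi\in V^-(L)$,
$$-q(\xi)=2\int_0^\infty\langle JLe^{tL}\xi,e^{tL}\xi\rangle\,dt\ \ge\ 2c\int_0^\infty|e^{tL}\xi|^2dt-2\int_0^\infty|Ce^{tL}\xi|^2dt .$$
So $-q$ is essentially positive on $V^-(L)$. Similarly $q$ is essentially positive on $V^+(L)$.

The same applies to $L^*$, because $\langle JL^*\xi,\xi\rangle=\langle JL(J\xi),J\xi\rangle$. The cokernel of $\pi_{V^-(L)}$ is
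$$\ker(J+I)\cap V^-(L)^\perp=\ker(J+I)\cap V^+(L^*).$$
On this space $q=-|\cdot|^2$ is essentially positive, so the space is finite-dimensional. Hence $V^-(L)$ is admissible, and so is $W^s(t)$ for large $t$.

For a solution $v$ and $s<t$ we have $q_s(v(s))\le q_t(v(t))+\int_s^t|Cv|^2$ for some finite-rank $C$. The last term is a compact form in $v(s)$. So $-q_s$ is essentially positive on $W^s(s)$ for all $s$, and admissibility follows by deformation.

In the coercive case take $C=0$. The same argument shows that $-q$ is coercive on these spaces and that $\pi$ is injective of index $0$. By time reversal, $W^u$ is maximal positive. Taking $\mathcal V=W^u$ gives $W^s\oplus W^u=T$. ∎

Suppose now that $W^s+W^u=T$. The space $Z$ is finite-dimensional, since both $q$ and $-q$ are essentially positive on it. Write $W^s=Z\oplus W'$. The spaces $W'(t)$ have finite codimension in $W^s(t)$, so they are admissible. For the linearization along an orbit from $x$ to $y$, this gives
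$$\dim Z=\operatorname{ind}\pi_{W^s}-\operatorname{ind}\pi_{W'}=m(x)-m(y).$$

An *orientation* of an admissible space $W$ is an orientation of the determinant line of $\pi_W$, that is, of the Fredholm pair $(W,\mathcal V)$. The sign rule of [AM, §5] is as follows. Orient the stable space of every rest point. Transport the orientation at $y$ along $W^s(t)$, $t\in[0,\infty]$. Transport the orientation at $x$ along $W'(t)$, $t\in[-\infty,0]$. Then orient $Z$ by the splitting $W^s=Z\oplus W'$. When $\dim Z=1$, the sign of the orbit compares this orientation with the direction of the flow.

By the facts above, the orientation of $Z$ varies continuously with the data, as long as transversality and the hypotheses of Lemma 10 persist. Changing the conventions for determinant lines multiplies the differential by signs depending only on the degree. Such signs are absorbed by changing the signs of generators, and we ignore them.

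### 6.2 From $F$ to $X$

Fix a model. At a rest point, $DX$ preserves $T_x$ and restricts to $\nabla F(x)$. By (M2) and the Lax–Milgram lemma, the induced operator on $\mathbb H/T_x$ is hyperbolic. So $DX(x)$ is hyperbolic.

Along a connecting orbit $u$, use a frame adapted to $T\oplus\mathcal N$. Then $\frac d{dt}-DX(u)$ is block triangular. By (M2) and Lemma 10, its normal block is invertible. So a transverse connection of $F$ is a transverse connection of $X$, with the same space $Z$.

Let $\hat W$ be any of the subspaces of $\mathbb H$ occurring in the sign rule for $X$. Then $W=\hat W\cap T$ is the corresponding subspace for $F$. The image $\bar W$ of $\hat W$ in $\mathbb H/T$ is the stable space of the normal equation. At rest points this follows from the spectral projections. Along $u$, every decaying normal solution lifts, because the tangential block is onto.

Choose a continuous maximal positive subbundle $\mathcal N^+\subset\mathcal N|_K$. We obtain a commutative diagram with exact rows:
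$$\begin{array}{ccccccccc}
0&\to&W&\to&\hat W&\to&\bar W&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&T/\mathcal V&\to&\mathbb H/(\mathcal V\oplus\mathcal N^+)&\to&\mathcal N/\mathcal N^+&\to&0 .
\end{array}$$
By Lemma 10 the right vertical map is an isomorphism. So $\pi_W$ and $\pi_{\hat W}$ have the same index and the same determinant line. This identification is continuous and is compatible with splitting off $Z$.

Finally, $\mathcal V\oplus\mathcal N^+$ is maximal positive in $\mathbb H$, so it is the graph of a strict contraction $G_p:\mathbb H^+\to\mathbb H^-$. The graphs of $sG_p$, $s\in[0,1]$, deform it to $\mathbb H^+$ through maximal positive subspaces, continuously over $K$.

Thus $(F,\mathcal V)$ and $(X,\mathbb H^+)$ have the same indices and the same signs.

### 6.3 From $X$ to its Galerkin approximations

**Lemma 11.** *Let $A$ be a continuous path of operators on $\mathbb H$ with hyperbolic ends. Let $\ell$ be a bounded linear functional such that no non-zero bounded solution of $\dot v=Av$ has $\ell(v(0))=0$. Let $A_n$ be uniformly bounded continuous paths on $\mathbb R$ satisfying (G). Assume that $A_n(t_n)^*\to A(t)^*$ strongly whenever $t_n\to t\in[-\infty,\infty]$. Then there is $\kappa$ such that, for large $n$ and all bounded $C^1$ curves $v$,*
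$$\|v\|_\infty\le\kappa\big(\|\dot v-A_nv\|_\infty+|\ell(v(0))|\big).$$

*Proof.* Otherwise, along a subsequence, there are $v_n$ with $\|v_n\|_\infty=1$ for which the bracket tends to $0$. Choose $t_n$ with $|v_n(t_n)|\ge\frac12$. We may assume that $t_n\to t_*\in[-\infty,\infty]$, and that $w_n=v_n(t_n+\cdot)$ converges weakly at each time to a curve $w$.

By the convergence of adjoints, $w$ is a bounded solution of $\dot w=A(t_*+\cdot)w$. If $t_*$ is infinite, then $w=0$ by hyperbolicity. If $t_*$ is finite, then $w=0$ by the assumption on $\ell$. Hence $Cw_n(t)\to0$ for every $t$. By (G) and Lemma 5, $w_n(0)\to0$, a contradiction. ∎

The rest points in $K$ are finite in number and form a Morse decomposition. Choose finite-dimensional $n$-large spaces $E_n$ containing them, and put $Y_n=X^{E_n}$. Then they are rest points of $Y_n$. If $p_n\to p\in K$, then $DY_n(p_n)^*\to DX(p)^*$ strongly. This verifies the convergence hypothesis in each application of Lemma 11 below.

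**Rest points.** For a rest point $x$, put
$$L_n^s=(1-s)DX(x)+sDY_n(x),\qquad s\in[0,1].$$
By (G), for real $\theta$ the operator $J(L^s_n-i\theta)+C^*C$ has coercive real part. So $L^s_n-i\theta$ is Fredholm of index $0$. Apply Lemma 11 to constant paths, with $\ell=0$ and an arbitrary sequence $s_n$. It excludes imaginary eigenvalues for large $n$. Hence all the $L_n^s$ are hyperbolic.

By Lemma 10, the index of $\pi$ on $V^-(L_n^s)$ does not depend on $s$. We also transport the chosen orientation from $s=0$ to $s=1$. At $s=1$ the stable space is $E^s_x\oplus(\mathbb H^-\ominus E_n^-)$, where $E^s_x$ is the stable space of $x$ in $E_n$. Thus $-m(x)=\dim E^s_x-\dim E_n^-$. In other words,
$$x\text{ has unstable dimension }\dim E_n^++m(x)\text{ in }E_n. \tag{1}$$

Let $u_n$ be complete orbits of $Y_n$ in a fixed small closed ball about $x$. Lemma 6, applied to arbitrary time translates, shows that $u_n\to x$ uniformly. The difference $u_n-x$ solves $\dot v=A_nv$, where
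$$A_n(t)=\int_0^1DY_n\big(x+r(u_n(t)-x)\big)\,dr .$$
By Lemma 11, $u_n\equiv x$ for large $n$.

By Lemma 7, the same rest points therefore form a Morse decomposition of $K_{E_n}$, with connections only where $X$ has a chain. Together with (1), (F1) and (F2), this proves the statements of Theorem 2(v) about cells and about the existence of the complex.

**Connecting orbits.** Now assume transversality whenever the index difference is at most $1$. Since $Z$ contains the direction of the flow, every connection of $X$ strictly lowers $m$. The same then holds for $Y_n$.

Let $m(x)-m(y)=1$, and let $u$ be an orbit in $K$ from $x$ to $y$. Put $\ell=\langle\dot u(0),\cdot\rangle$. On a small ball of $C^1_0$ define
$$\Phi_n(v)=\big(\dot u+\dot v-Y_n(u+v),\ \ell(v(0))\big)\in C^0_0\times\mathbb R .$$
For a path $A$, write $\mathcal D_Av=(\dot v-Av,\ \ell(v(0)))$. By transversality, $\mathcal D_{DX(u)}$ is invertible. For large $n$, Lemma 11 bounds $\mathcal D_A$ below, uniformly for $A$ on the segment from $DX(u)$ to $DY_n(u)$. By the method of continuity, $D\Phi_n(0)=\mathcal D_{DY_n(u)}$ has a uniformly bounded inverse.

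We have $\Phi_n(0)\to0$, because $Y_n\to X$ uniformly on $K$. Also, $DX$ is uniformly continuous at the compact set $K$, and the projectors onto $E_n$ tend to the identity uniformly on $K$. So $\Phi_n-D\Phi_n(0)$ has arbitrarily small Lipschitz constant on a small ball, uniformly for large $n$.

By the contraction principle, $\Phi_n$ has a unique zero $v_n$ in a fixed ball, and $v_n\to0$. This gives an orbit $u_n=u+v_n$ of $Y_n$ from $x$ to $y$.

Conversely, a chain from $x$ to $y$ has length one. By Lemma 7, any sequence of orbits of $Y_n$ from $x$ to $y$ in $N$ has a subsequence that converges uniformly, after translation, to some such $u$. The derivatives converge uniformly as well. After a further small translation, the condition on $\ell$ holds. These orbits are therefore the $u_n$ just constructed.

The same argument with $Y_n=X$ shows that there are finitely many orbits $u$. So for large $n$, the map $u\mapsto u_n$ is a bijection between the connections from $x$ to $y$ in $K$ and those in $K_{E_n}$.

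**Signs.** Consider the paths
$$A_n^s=(1-s)DX(u)+sDY_n(u_n),\qquad s\in[0,1].$$
Their ends are the operators $L^s_n$ at $x$ and $y$, which do not depend on $u$. As above, $\mathcal D_{A^s_n}$ is invertible for all $s$ when $n$ is large. So each path is transverse, and its space $Z$ is a line on which $\ell\ne0$.

The orientation of this line is continuous in $s$, so the sign of $\ell$ on its positive half does not change. Since $\ell(\dot u(0))>0$ and $\ell(\dot u_n(0))>0$, the orbits $u$ and $u_n$ have the same sign.

At $s=1$ all the data split along $E_n\oplus E_n^\perp$. On the second summand every map $\pi$ is the identity of $\mathbb H^-\ominus E_n^-$. Fix orientations of $E_n^\pm$. An orientation of an admissible space then becomes an ordinary orientation of its part in $E_n$. The sign rule becomes the usual orientation of the transverse intersection of the oriented manifold $W^s(y)$ with the co-oriented manifold $W^u(x)$ in $E_n$.

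By (F3), the differential of the complex is this signed count. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 1, and an example

Part (a) is Proposition 3.

By Proposition 4 we may put $h[a,b]=h(K[a,b])$. A model for one complement $\mathcal W$ is also a model for nearby complements, and the isomorphisms between models do not involve $\mathcal W$. Since the complements form an affine space, $h[a,b]$ is canonically independent of $\mathcal W$.

If there are no rest points, then $K[a,b]$ is empty. The pair $(K[a,b],K[b,c])$ is an attractor–repeller pair in $K[a,c]$. This proves (b).

If there are finitely many rest points, order them by the values of $f$, breaking ties arbitrarily. They form a Morse decomposition, so each is an isolated invariant set. The long exact sequences of the triangles in Theorem 2(ii) give the Morse relations. The rest of (c), and the first statement of (d), follow from Theorem 2(v).

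It remains to prove the limit formula. Let $C[a,b]$ be the complex with groups $\bigoplus_xH_{m(x)}(h(x))$ and with the connecting homomorphisms of the filtration by $m$. By (F2) and the compatibility of the triangles with our identifications, this complex does not depend on the model. Its homology is $H_*(h[a,b])$, naturally in $a$ and $b$.

For each interval, some choice of generators identifies $C[a,b]$ with the corresponding subquotient of the complex of [AM]. Each rest point has two possible generators, and each interval contains finitely many rest points. A diagonal argument therefore gives one choice that works for all intervals.

By (C4), for fixed $b$ and $k$, the groups of $C[a,b]$ in degrees $k-1$, $k$ and $k+1$ stabilize as $a\to-\infty$. So the inverse limit is the $k$-th homology of the subcomplex generated by the rest points below $b$. Homology commutes with the direct limit over $b$. This proves (d). ∎

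**Example.** Let $g$ be a Morse function with Morse–Smale gradient on a closed manifold $\Sigma$. On $M=\Sigma\times H\times H$ take
$$f=g-\tfrac12|\xi|^2+\tfrac12|\eta|^2,\qquad F=-\nabla f,\qquad\mathcal V=0\times H\times0 .$$
Condition (V) holds for the family of bounded sets whose $\eta$-projection is relatively compact.

To obtain a model, embed $\Sigma$ in a Euclidean space on which $J=-I$, and contract the normal directions. For an interval containing all critical values, $h[a,b]$ is then the suspension spectrum of $\Sigma$ with a disjoint base point.

Take perfect Morse functions on $S^2\times S^2$ and on $\mathbb{CP}^2\#\mathbb{CP}^2$. The two Abbondandolo–Majer complexes are isomorphic. The two spectra are not, because $Sq^2:H^2\to H^4$ vanishes for the first and not for the second.

## References

[AM] A. Abbondandolo, P. Majer, *A Morse complex for infinite dimensional manifolds, Part I*, Adv. Math. 197 (2005); arXiv:math/0309020.

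[ACS] L. Asselle, S. Cingolani, M. Starostka, *Morse homology for strongly indefinite functionals on Banach spaces*, arXiv:2602.20863.

[AS] L. Asselle, M. Starostka, *Morse homology for the Hamiltonian action in cotangent bundles*, arXiv:2202.02324.

[C] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, AMS, 1978.

[CE] C. Conley, R. Easton, *Isolated invariant sets and isolating blocks*, Trans. AMS 158 (1971).

[CJS] R. Cohen, J. Jones, G. Segal, *Floer's infinite-dimensional Morse theory and homotopy theory*, The Floer Memorial Volume, Birkhäuser, 1995.

[Co] O. Cornea, *Homotopical dynamics: suspension and duality*, Ergodic Theory Dynam. Systems 20 (2000).

[Fr] R. Franzosa, *The connection matrix theory for Morse decompositions*, Trans. AMS 311 (1989), 561–592.

[GIP] K. Gęba, M. Izydorek, A. Pruszko, *The Conley index in Hilbert spaces and its applications*, Studia Math. 134 (1999), 217–233.

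[IRSSV] M. Izydorek, T. Rot, M. Starostka, M. Styborski, R. Vandervorst, *Homotopy invariance of the Conley index and local Morse homology in Hilbert spaces*, arXiv:1612.05524.

[Kh] T. Khandhawit, *On the stable Conley index in Hilbert spaces*, arXiv:1402.1665.

[Kr] T. Kragh, *Parametrized ring-spectra and the nearby Lagrangian conjecture*, Geom. Topol. 17 (2013).

[L] J. Lewowicz, *Lyapunov functions and topological stability*, J. Differential Equations 38 (1980).

[Ma] C. Manolescu, *Seiberg–Witten–Floer stable homotopy type of three-manifolds with $b_1=0$*, Geom. Topol. 7 (2003).

[Mc] C. McCord, *The connection map for attractor-repeller pairs*, Trans. AMS 307 (1988), 195–203.

[S1] D. Salamon, *Connected simple systems and the Conley index of isolated invariant sets*, Trans. AMS 291 (1985), 1–41.

[S2] D. Salamon, *Morse theory, the Conley index and Floer homology*, Bull. London Math. Soc. 22 (1990).

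[SS] H. Sasahira, M. Stoffregen, *Seiberg–Witten Floer spectra for $b_1>0$*, arXiv:2103.16536.
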